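\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\HH{{\cal H}}
\def\II{{\cal I}}
\def\UU{{\cal U}}
\def\eps{\varepsilon}
\def\tr{\,\triangle\,}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1}\ {\it #2}\par\medskip}

\title{Universal homoclinic groups, asymptotically invariant sets and Poisson suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which measure-preserving actions of locally compact groups occur, up to isomorphism, inside an ergodic homoclinic group. The answer is the same for all such groups. An ergodic action occurs if and only if it is not strongly ergodic, and an action of an amenable group occurs if and only if its orbits have measure zero. In particular, every aperiodic flow is homoclinic for every mixing Poisson suspension, including those with simple singular spectrum. Ergodicity of the homoclinic group is shown to pass to factors. The universality that V.V.~Ryzhikov proposed for modified Sidon constructions is proved for all mixing transformations of an infinite measure space.

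\medskip
MSC: Primary 37A15; Secondary 37A20, 37A25, 37A40.

Keywords: homoclinic group, homoclinic flow, full group, strong ergodicity, Poisson suspension, singular spectrum.
\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be a standard non-atomic space of measure $1$ or of infinite $\sigma$-finite measure, and let $Aut(\mu)$ be its automorphism group with the weak topology. M.I.~Gordin \cite{G} attached to an automorphism $T$ its homoclinic group
$$H(T)=\{S\in Aut(\mu):\ T^{-n}ST^n\to Id,\ \ n\to\infty\}.$$
Thus $S\in H(T)$ means that $\mu(ST^nA\tr T^nA)\to0$ for every set $A$ of finite measure.

An automorphism $T$ of an infinite space is called mixing if $\mu(T^nA\cap B)\to0$ for all $A,B$ of finite measure. This is equivalent to mixing of its Poisson suspension $T_\ast$, which acts on the probability space of configurations. The map $S\mapsto S_\ast$ is a continuous homomorphism, so $S\in H(T)$ implies $S_\ast\in H(T_\ast)$.

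On a probability space, ergodicity of $H(T)$ forces $T$ to be mixing \cite{G}. J.~King \cite{K} found an automorphism of zero entropy with an ergodic homoclinic group. V.V.~Ryzhikov \cite{R14} proved that this group is ergodic for all mixing Poisson suspensions. Answering a question of Gordin about flows, he also used a modified Sidon construction to obtain a Poisson suspension with simple singular spectrum and a Bernoulli homoclinic flow \cite[Theorem 6.2]{R14}. That flow is the suspension of a dissipative one and has infinite entropy.

Later he observed \cite{R16,R19} that $H(T)$ is a full group. By Dye's theorem \cite{D}, an ergodic $H(T)$ therefore contains a conjugate of every ergodic automorphism. With the Ornstein--Weiss theorem \cite{OW}, the same argument gives the free ergodic actions of countable amenable groups. It places everything inside the full group of one transformation, and such a group contains neither a non-trivial flow nor a free action of a non-amenable countable group.

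{\it Which flows, and more generally which group actions, are homoclinic for a given $T$?} Throughout, $G$ is a locally compact second countable group, and an action is a Borel measure-preserving action $\Phi=\{\Phi_g\}_{g\in G}$ on a standard non-atomic space $(Z,\nu)$. We say that $\Phi$ {\it embeds} in a group $\HH\subset Aut(\mu)$ if there is an isomorphism $\theta:(Z,\nu)\to(X,\mu)$ with $\theta\Phi_g\theta^{-1}\in\HH$ for all $g$. Our main result (Theorem 5.1) answers the question for every $T$ with an ergodic homoclinic group on a probability space.

\medskip
{\it An action embeds in $H(T)$ if and only if there are sets $C_i$ such that
$$\nu(\Phi_gC_i\tr C_i)\to0,\qquad \nu(C_i\cap B)\to\tfrac12\,\nu(B)$$
for all $g\in G$ and all measurable $B$. For an ergodic action this means that it is not strongly ergodic. For an amenable group it means that all orbits have measure zero.}
\medskip

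So the special construction in \cite[Theorem 6.2]{R14} can be replaced by any mixing Poisson suspension, or by King's automorphism. The Bernoulli flow can be replaced by any aperiodic flow: a Bernoulli flow of prescribed entropy, a horocycle flow, an irrational flow on a torus.

The main tool is Lemma 3.1, which turns a many-to-one map into an isomorphism without changing the asymptotics of a given sequence of functions. It has two more consequences. If $H(T)$ is ergodic, then the homoclinic group of every non-trivial factor of $T$ contains a conjugate of $H(T)$ (Theorem 3.2). If $T$ is ergodic, then $H(T)$ is trivial or contains a free flow (Theorem 5.4). The first statement addresses the question about factors in \cite[\S5, item 3]{R19}. The second shows that for ergodic $T$ the group $H(T)$ is never the full group of a non-trivial periodic transformation, which was asked in \cite[\S5, item 2]{R19}.

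The closing remark of \cite{R14} proposes to prove that, for a modified Sidon construction $T$, the group $H(T)$ contains conjugates of all infinite automorphisms. In \S6 we prove this for every mixing infinite $T$ and again describe all actions that embed.

Several ingredients are borrowed. The two lemmas of \S2 go back to Dye \cite{D}. Lemmas 4.2 and 5.2 adapt arguments of Jones and Schmidt \cite{JS} for countable groups, and the Gaussian sets in Lemma 4.3 follow an idea of Connes and Weiss \cite{CW}. We prove these lemmas in the form we need. In Lemma 3.1 and Theorem 6.1 we work on portions of the space that tend to zero but have a divergent sum. This device appears in the construction of a dissipative homoclinic transformation in \cite[\S6]{R14}.

\section{Full groups and binary coordinates}

In \S\S2, 3, 5 all measures are probability measures. Sets and maps are considered modulo null sets.

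A {\it bounded sequence} on $X$ is a sequence $F=(F_n)$ of measurable maps from $X$ to the unit ball of a separable Hilbert space. Writing $\|\cdot\|$ for the $L_2$-norm of a vector function, we define the group
$$H[F]=\{S\in Aut(\mu):\ \|F_n\circ S-F_n\|\to0\}.$$
Homoclinic groups have this form. Take a sequence $A_k$ dense in the measure algebra and put
$$F^T_n(x)=\big(2^{-k}\chi_{T^nA_k}(x)\big)_{k\ge1}\in\ell_2 .$$
Then $\|F^T_n\circ S^{-1}-F^T_n\|^2=\sum_k4^{-k}\mu(ST^nA_k\tr T^nA_k)$, and so $H(T)=H[F^T]$.

As in \cite[Theorem 2]{R19}, the group $H[F]$ is {\it full}: if $X=\bigsqcup_iE_i$ and an automorphism $S$ coincides on each $E_i$ with some $S_i\in H[F]$, then $S\in H[F]$. Indeed, for every $m$,
$$\|F_n\circ S-F_n\|^2\le\sum_{i\le m}\|F_n\circ S_i-F_n\|^2+4\sum_{i>m}\mu(E_i).$$

\stat{Lemma 2.1.}{Let $\HH$ be a full group and $\II$ the $\sigma$-algebra of its invariant sets. If $\mu(A|\II)=\mu(B|\II)$, then there is $V\in\HH$ that maps $A$ onto $B$ and is the identity outside $A\tr B$.}

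Proof. We may assume that $A$ and $B$ are disjoint and of positive measure. The essential union of the sets $SA$, $S\in\HH$, belongs to $\II$ and contains $A$, so it contains $B$. Hence $A'=A\cap S^{-1}B$ has positive measure for some $S\in\HH$. The sets $A\setminus A'$ and $B\setminus SA'$ again have equal conditional measures. By exhaustion we obtain partitions $A=\bigsqcup A_i$ and $B=\bigsqcup S_iA_i$ with $S_i\in\HH$. Put $V=S_i$ on $A_i$, $V=S_i^{-1}$ on $S_iA_i$, and $V=Id$ elsewhere. $\square$

\head{Binary coordinates.} Let $Q=\{0,1\}^{\N}$ carry the uniform product measure. Denote by $\Sigma_a$ the finite group generated by the flips of the first $a$ coordinates, and put $\Sigma=\bigcup_a\Sigma_a$.

\stat{Lemma 2.2.}{Let $X=Y\times[0,1]$, where $Y$ is a standard probability space, possibly with atoms or a single point. Let $\HH$ be a full group whose invariant sets are exactly the sets $B\times[0,1]$. Then there is an isomorphism $X\cong Y\times Q$, preserving the $Y$-coordinate, under which $Id\times\Sigma\subset\HH$.}

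Proof. Suppose we have commuting involutions $\sigma_1,\dots,\sigma_a\in\HH$ and a set $D$ whose images under the maps $\sigma^u=\sigma_1^{u_1}\cdots\sigma_a^{u_a}$, $u\in\{0,1\}^a$, partition $X$. Initially $a=0$ and $D=X$. Almost every fibre of $D$ over $Y$ has measure $2^{-a}$.

Given a set $A$, let $\beta$ be the finite partition of $D$ generated by the sets $D\cap\sigma^uA$. In each fibre, order the points of $D$ by the number of their $\beta$-atom, and inside an atom by their position in $[0,1]$. Cut the fibre into $2^l$ consecutive parts of equal measure. This gives measurable sets $D_v$, $v\in\{0,1\}^l$, and in each fibre at most $|\beta|$ of them meet more than one atom of $\beta$. Hence $A$ is within $|\beta|2^{-l}$ of a set measurable with respect to $Y$ and the partition $\{\sigma^uD_v\}$.

By Lemma 2.1 there are $V_v\in\HH$ with $V_vD_0=D_v$ and $V_0=Id$. The formula
$$\tau^w(\sigma^uV_vx)=\sigma^uV_{v+w}x,\qquad x\in D_0,$$
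with addition modulo 2, defines an action of $\{0,1\}^l$ by elements of $\HH$ that commute with $\sigma_1,\dots,\sigma_a$. Take its generators as $\sigma_{a+1},\dots,\sigma_{a+l}$, and take $D_0$ as the new set $D$.

Repeat this step with $A$ running through a dense sequence and with errors tending to zero. The labels $u$ of the successive atoms containing a point extend one another and form an element of $Q$. This element is uniformly distributed, is independent of $Y$, and together with $Y$ generates all measurable sets. The involution $\sigma_i$ flips its $i$-th coordinate and nothing else. $\square$

\section{Correction of measure-preserving maps and homoclinic groups of factors}

\stat{Lemma 3.1.}{Let $\pi:(X,\mu)\to(X',\mu')$ be a measure-preserving map of standard non-atomic probability spaces, and let $F$ be a bounded sequence on $X'$. If the group $H[F\circ\pi]$ is ergodic, then there is an isomorphism $\theta:X\to X'$ such that
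$$\|F_n\circ\theta-F_n\circ\pi\|\to0 .$$
Consequently, $\theta\,H[F\circ\pi]\,\theta^{-1}=H[F]$.}

Proof. Let $X'=[0,1]$, $\HH=H[F\circ\pi]$ and $\delta_k=1/(k+1)$. Split the positive integers into consecutive finite intervals $J_1,J_2,\dots$ with
$$\prod_{k\in J_m}(1-\delta_k)\le\frac1m .$$
Fix a sequence $A_m$ in which every member of a countable dense family of subsets of $X$ occurs infinitely often. We construct maps $\pi_k=\pi V_1\cdots V_k$ with $V_i\in\HH$, increasing finite partitions $\xi_k$ of $X'$, and integers $N_k$. We start from $\pi_0=\pi$, the trivial partition $\xi_0$ and $N_0=0$.

\head{Step $k$.} Let $k\in J_m$. For each atom $C$ of $\xi_{k-1}$ choose sets
$$R_C\subset C,\qquad W_C\subset\pi_{k-1}^{-1}C,\qquad \mu'(R_C)=\mu(W_C)=\delta_k\,\mu'(C),$$
so that $W_C$ lies either in $A_m$ or in its complement. This is possible because $\delta_k\le1/2$. Apply Lemma 2.1 to the pair $W_C$, $\pi_{k-1}^{-1}R_C$ for each $C$, and let $V_k\in\HH$ be the product of the resulting maps. For $\pi_k=\pi_{k-1}V_k$ and $C\in\xi_{k-1}$ we have
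$$\pi_k^{-1}C=\pi_{k-1}^{-1}C,\qquad \pi_k^{-1}R_C=W_C,\qquad \mu(\pi_k\ne\pi_{k-1})\le2\delta_k. \eqno(1)$$
Since $V_1\cdots V_k\in\HH$, there is $N_k>N_{k-1}$ such that
$$\|F_n\circ\pi_k-F_n\circ\pi\|<1/k\qquad(n>N_k). \eqno(2)$$
Now choose $\xi_k$ refining $\xi_{k-1}$, with atoms of diameter at most $1/k$, so that all the sets $R_C$ are unions of its atoms and
$$\|F_n-{\bf E}(F_n|\xi_k)\|<1/k\qquad(n\le N_k). \eqno(3)$$

\head{The limit map.} By (1), for $l\ge k$ the points $\pi_l(x)$ and $\pi_k(x)$ lie in the same atom of $\xi_k$. So $\pi_l$ converges almost everywhere to a map $\theta$. For continuous $\varphi$ we have $\varphi\circ\pi_l\to\varphi\circ\theta$ in $L_2$. Hence $\theta$ preserves measure, and the same convergence holds for all $\varphi\in L_2$. In particular,
$$\theta^{-1}C=\pi_k^{-1}C\qquad(C\in\xi_k). \eqno(4)$$

Fix $m$. Call an atom of $\xi_k$ mixed if its $\theta$-preimage meets both $A_m$ and $X\setminus A_m$ in positive measure, and let $u_k$ be the total measure of the mixed atoms. Let $k\in J_m$. A mixed atom of $\xi_k$ lies in a mixed atom $C$ of $\xi_{k-1}$. It lies outside $R_C$, because $\theta^{-1}R_C=W_C$ by (1) and (4). Therefore $u_k\le(1-\delta_k)u_{k-1}$, and $u_k\le1/m$ at the end of $J_m$.

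So $A_m$ is within $1/m$ of a $\theta$-preimage. The preimages are thus dense in the measure algebra of $X$. They also form a closed set, so $\theta$ is an isomorphism.

\head{The estimate.} Let $N_{k-1}<n\le N_k$, $k\ge2$. By (3) and (4), $\|F_n\circ\theta-F_n\circ\pi_k\|\le2/k$. By (1), $\|F_n\circ\pi_k-F_n\circ\pi_{k-1}\|\le2\sqrt{2\delta_k}$. Using (2) for $k-1$, we get
$$\|F_n\circ\theta-F_n\circ\pi\|\le\frac2k+2\sqrt{2\delta_k}+\frac1{k-1}\to0 .$$
It follows that $H[F\circ\pi]=H[F\circ\theta]=\theta^{-1}H[F]\theta$. $\square$

\stat{Theorem 3.2.}{If $H(T)$ is ergodic and $T'$ is a non-trivial factor of $T$, then $H(T')$ contains a conjugate of $H(T)$. In particular, $H(T')$ is ergodic.}

Proof. Every weak limit point of the sequence $\chi_{T^nA}$ is $H(T)$-invariant, hence equal to the constant $\mu(A)$. This is Gordin's theorem that $T$ is mixing. So the space of $T'$ has no atoms. Let $\pi$ be the factor map. The coordinates of $F_n^{T'}\circ\pi$ are multiples of indicators of sets $T^n\pi^{-1}A'_k$, and therefore $H(T)\subset H[F^{T'}\circ\pi]$. Apply Lemma 3.1. $\square$

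\section{Asymptotically invariant sets}

Sets $C_i$ of finite measure are {\it asymptotically invariant} for an action $\Phi$ if $\nu(\Phi_gC_i\tr C_i)\to0$ for every $g\in G$. We need two kinds of such sequences.

For $\nu(Z)=1$, an asymptotically invariant sequence is {\it halving} if $\nu(C_i\cap B)\to\nu(B)/2$ for all $B$. Recall that the action is {\it strongly ergodic} if $\nu(C_i)(1-\nu(C_i))\to0$ for every asymptotically invariant sequence.

For $\nu(Z)=\infty$, an asymptotically invariant sequence is {\it escaping of measure $a$} if $\nu(C_i)=a$ and $\nu(C_i\cap B)\to0$ for all $B$ of finite measure.

Fix a probability measure $\lambda$ on $G$ equivalent to Haar measure, and increasing compact sets $K_i$ whose interiors cover $G$.

\stat{Lemma 4.1.}{Let $\ell_i(g)=\nu(\Phi_gC_i\tr C_i)$, where $\nu(C_i)<\infty$.

{\rm(i)} If $\ell_i\to0$ pointwise, then $\ell_i\to0$ uniformly on compact sets.

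{\rm(ii)} If $\int\ell_i\,d\lambda\to0$, then a subsequence of $C_i$ is asymptotically invariant.}

Proof. The functions $\ell_i$ are continuous, $\ell_i(g^{-1})=\ell_i(g)$, and $\ell_i(gh)\le\ell_i(g)+\ell_i(h)$.

(i) By Baire's theorem, for some $N$ the closed set $E=\{g:\ell_i(g)\le\eps$ for all $i\ge N\}$ has an interior point. So $\ell_i\le2\eps$ for $i\ge N$ on the neighbourhood $E^{-1}E$ of the identity. A compact set $K$ is covered by finitely many translates of this neighbourhood, whence $\limsup_i\sup_K\ell_i\le2\eps$.

(ii) A subsequence of $\ell_i$ tends to zero almost everywhere. The set where it does so is a subgroup of full measure, hence all of $G$. $\square$

\stat{Lemma 4.2.}{An ergodic action on a probability space has a halving sequence if and only if it is not strongly ergodic.}

Proof. Let $\Lambda$ be the set of constants $c$ that are weak limits of indicators of asymptotically invariant sets. By Lemma 4.1(i), $c\in\Lambda$ if and only if for every compact $K$, every $\eps>0$ and every finite family of sets $B$ there is a set $C$ with
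$$\sup_{g\in K}\nu(\Phi_gC\tr C)<\eps,\qquad|\nu(C\cap B)-c\,\nu(B)|<\eps .$$
So $\Lambda$ is closed. Passing to complements, we see that $1-c\in\Lambda$ for $c\in\Lambda$. If $c,c'\in\Lambda$, choose $C$ for $c$, then $C'$ for $c'$ and the family $B\cap C$. The sets $C\cap C'$ show that $cc'\in\Lambda$.

Weak limit points of indicators of asymptotically invariant sets are invariant functions, hence constants. So if the action is not strongly ergodic, $\Lambda$ contains some $c\in(0,1)$. The numbers $(1-c^k)^l$ are dense in $[0,1]$, and thus $1/2\in\Lambda$. The converse is immediate. $\square$

\stat{Lemma 4.3.}{{\rm(i)} An action on a probability space with an orbit of positive measure has no halving sequence.

{\rm(ii)} Let $G$ be amenable and let all orbits have measure zero. If $\nu(Z)=1$, there is a halving sequence. If $\nu(Z)=\infty$, there is an escaping sequence of every measure $a>0$.}

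Proof. (i) Let $O$ be an orbit with $\nu(O)>0$, and let $m_z$ be the image of $\lambda$ under $h\mapsto\Phi_hz$. If $\nu(N)=0$, then by Fubini's theorem $m_z(N)=0$ for some $z\in O$. By quasi-invariance of $\lambda$ this holds for all $z\in O$. Thus $m_z\ll\nu$ for $z\in O$, and a halving sequence would satisfy $m_z(C_i)\to1/2$ on $O$. On the other hand,
$$\int|m_z(C_i)-\chi_{C_i}(z)|\,d\nu(z)\le\int\nu(\Phi_hC_i\tr C_i)\,d\lambda(h)\to0 .$$
So $\chi_{C_i}\to1/2$ in $L_1(O)$, which is impossible.

(ii) For $f\in L_1(\nu)$ put $b(f)=\int\|f\circ\Phi_g-f\|_1\,d\lambda(g)$. Note that $|b(f)-b(f')|\le2\|f-f'\|_1$. By Reiter's condition \cite[Appendix G]{BHV}, there are probability measures $\rho_i$ on $G$ such that
$$\eps_i(g)=\|\rho_i\ast\delta_g-\rho_i\|_{\rm var}\to0\quad\mbox{for every }g\in G .$$
Let $m_{i,z}$ be the image of $\rho_i$ under $h\mapsto\Phi_hz$. Then $\|m_{i,\Phi_gz}-m_{i,z}\|_{\rm var}\le\eps_i(g)$. We first prove the following claim.

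\medskip
{\it Let $f:Z\to[0,1]$ vanish outside a set $D$ of finite measure. For every $\eps>0$ and every finite family of measurable sets $B$ there is $C\subset D$ with}
$$b(\chi_C)<b(f)+\eps,\qquad\Big|\nu(C\cap B)-\int_Bf\,d\nu\Big|<\eps. \eqno(5)$$

For a finite Borel partition $\xi$ of $Z$ put
$$r_{i,\xi}(z,z')=\sum_{E\in\xi}\sqrt{m_{i,z}(E)\,m_{i,z'}(E)}\in[0,1].$$
For almost every pair $(z,z')$ the two orbits are different, so $m_{i,z}$ and $m_{i,z'}$ are mutually singular. For any union $E'$ of atoms of $\xi$, the Cauchy--Schwarz inequality gives
$$r_{i,\xi}(z,z')\le\sqrt{m_{i,z}(E')}+\sqrt{m_{i,z'}(Z\setminus E')} .$$
Hence $r_{i,\xi}\to0$ almost everywhere as $\xi$ increases to the Borel $\sigma$-algebra. Choose $\xi_i$ so that $r_i=r_{i,\xi_i}$ has integral less than $2^{-i}$ over $D\times D$. Then $r_i\to0$ almost everywhere on $D\times D$. Since $(\sqrt p-\sqrt q)^2\le|p-q|$, we also have $1-r_i(z,\Phi_gz)\le\eps_i(g)\to0$.

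Take independent standard Gaussian variables $\gamma_E$, $E\in\xi_i$. The variables
$$\zeta_i(z)=\sum_{E\in\xi_i}\gamma_E\sqrt{m_{i,z}(E)}$$
are standard Gaussian, with correlations $r_i(z,z')$. Let $\Psi$ be the normal distribution function, and consider the random set $C_i=\{z:\Psi(\zeta_i(z))<f(z)\}$. It contains $z$ with probability $f(z)$.

For almost all $(z,z')\in D\times D$, the covariance of the events $z\in C_i$ and $z'\in C_i$ tends to zero. So $\nu(C_i\cap B)$ has mean $\int_Bf\,d\nu$ and variance tending to zero. The second condition in (5) therefore holds with probability tending to 1.

Since $r_i(z,\Phi_gz)\to1$, the probability that exactly one of $z$, $\Phi_gz$ lies in $C_i$ tends to $|f(z)-f(\Phi_gz)|$. This probability is at most $\chi_D(z)+\chi_D(\Phi_gz)$. By dominated convergence, ${\bf E}\,b(\chi_{C_i})\to b(f)$. By Markov's inequality, the first condition in (5) holds with probability bounded away from zero for large $i$. The claim follows.

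If $\nu(Z)=1$, apply the claim to $f=1/2$, with $\eps\to0$ and with finite families increasing to a dense one. Lemma 4.1(ii) yields a halving sequence.

If $\nu(Z)=\infty$, take a set $B_0$ of large finite measure $M>a$ and put $f(z)=\frac aM\,m_{i,z}(B_0)$. Then
$$0\le f\le a/M,\qquad\int f\,d\nu=a,\qquad\|f\circ\Phi_g-f\|_1\le a\,\eps_i(g),$$
so $b(f)$ is small for large $i$. Restrict $f$ to a large set of finite measure and apply the claim to the family $\{Z,B\}$, where $B$ is a prescribed set of finite measure. After a small correction we get a set $C$ of measure exactly $a$ for which $b(\chi_C)$ and $\nu(C\cap B)$ are as small as we like. Let $B$ increase to $Z$ and use Lemma 4.1(ii). $\square$

\section{Group actions in homoclinic groups}

\stat{Theorem 5.1.}{Let $T$ be an automorphism of a probability space with ergodic group $H(T)$. An action $\Phi$ on a probability space embeds in $H(T)$ if and only if it has a halving sequence. In particular:

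{\rm(i)} an ergodic action embeds if and only if it is not strongly ergodic;

{\rm(ii)} an action of an amenable group, for example a flow, embeds if and only if all its orbits have measure zero.}

The proof passes through a single model group. Let $\UU$ consist of all automorphisms of $Q\times[0,1]$ that, at almost every point, change only finitely many of the binary coordinates. No restriction is placed on the coordinate in $[0,1]$. The group $\UU$ is ergodic, since it contains $\Sigma\times Id$ and $Id\times Aut([0,1])$.

\stat{Lemma 5.2.}{An action with a halving sequence embeds in $\UU$.}

Proof. We choose inductively independent sets $D_1,D_2,\dots$ of measure $1/2$ such that
$$\sup_{g\in K_i}\nu(\Phi_gD_i\tr D_i)<2^{-i}.$$
To obtain $D_i$, take a far member of the halving sequence and use Lemma 4.1(i). Then correct this set so that it exactly bisects each atom of the partition generated by $D_1,\dots,D_{i-1}$. The correction has arbitrarily small measure.

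The map $p=(\chi_{D_2},\chi_{D_4},\dots):Z\to Q$ preserves measure. By the Borel--Cantelli lemma, for each $g$ the sequences $p(\Phi_gz)$ and $p(z)$ differ in finitely many places for almost all $z$. The sets $D_1,D_3,\dots$ generate a non-atomic $\sigma$-algebra independent of $p$, so the conditional measures on the fibres of $p$ have no atoms. By Rokhlin's theorem \cite{Ro}, there is then an isomorphism $Z\cong Q\times[0,1]$ that turns $p$ into the projection. It carries every $\Phi_g$ into $\UU$. $\square$

\stat{Lemma 5.3.}{Let $F$ be a bounded sequence on $Q$ with $\Sigma\subset H[F]$. Then there is an isomorphism $\theta:Q\times[0,1]\to Q$ with $\theta\,\UU\,\theta^{-1}\subset H[F]$.}

Proof. Let $\pi:Q\times[0,1]\to Q$ be the projection, and let $F_n^a$ be the average of $F_n$ over $\Sigma_a$. It does not depend on the first $a$ coordinates, and $\|F_n-F_n^a\|\to0$ for each fixed $a$. Given $S\in\UU$, let $\eps_a$ be the measure of the set of points at which $S$ changes a binary coordinate with index greater than $a$. Then $\eps_a\to0$ and
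$$\|F_n\circ\pi\circ S-F_n\circ\pi\|\le2\|F_n-F_n^a\|+2\sqrt{\eps_a}.$$
Letting $n\to\infty$ and then $a\to\infty$, we get $\UU\subset H[F\circ\pi]$. So $H[F\circ\pi]$ is ergodic, and Lemma 3.1 applies. $\square$

\medskip
Proof of Theorem 5.1. Suppose $\theta\Phi_g\theta^{-1}\in H(T)$ for all $g$, and let $\mu(A)=1/2$. The sets $\theta^{-1}T^nA$ are asymptotically invariant by the definition of $H(T)$. They form a halving sequence because $T$ is mixing.

Conversely, by Lemma 2.2 with a one-point $Y$, we may assume that $X=Q$ and $\Sigma\subset H(T)=H[F^T]$. An action with a halving sequence embeds in $\UU$ by Lemma 5.2, and hence in $H(T)$ by Lemma 5.3. Statements (i) and (ii) now follow from Lemmas 4.2 and 4.3. $\square$

\head{Examples.} The only ergodic flows that do not embed are those consisting of a single periodic orbit. A countable group has property (T) if and only if all its ergodic actions are strongly ergodic \cite{CW}. So it has an ergodic action inside $H(T)$ exactly when it does not have property (T). Every action, of any group, embeds after it is multiplied by the identity action on $[0,1]$.

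\head{Non-ergodic homoclinic groups.} The same lemmas apply over the algebra of invariant sets.

\stat{Theorem 5.4.}{Let $T$ be ergodic and $H(T)\ne\{Id\}$. Let $Y$ be the quotient space corresponding to the $H(T)$-invariant sets. Then there is an isomorphism $X\cong Y\times Q\times[0,1]$ under which $Id_Y\times\UU\subset H(T)$. Hence $Id_Y\times\Phi$ embeds in $H(T)$ for every action $\Phi$ with a halving sequence, in particular for every aperiodic flow.}

Proof. Since $T$ normalizes $H(T)$, the space $Y$ is a factor of $T$, as noted in \cite[Theorem 3]{R19}. By Rokhlin's skew product theorem \cite[Theorem 3.18]{Gl}, $X\cong Y\times W$ over $Y$, where $W$ is a finite set or $[0,1]$.

Suppose $W$ is finite and $S\in H(T)$. The maps $S_n=T^{-n}ST^n$ lie in $H(T)$, so they preserve the $Y$-coordinate. Therefore
$$\mu(Sx\ne x)=\mu(S_nx\ne x)\le\sum_{w\in W}\mu\big(S_n(Y\times\{w\})\tr(Y\times\{w\})\big)\to0 .$$
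This contradicts $H(T)\ne\{Id\}$. So $W=[0,1]$, and by Lemma 2.2 we may assume that $X=Y\times Q$ and $Id\times\Sigma\subset H(T)$.

The functions $\tilde F_n(q)=F_n^T(\,\cdot\,,q)$ form a bounded sequence on $Q$ with values in $L_2(Y;\ell_2)$. An automorphism $S$ of $Q$ lies in $H[\tilde F]$ if and only if $Id\times S\in H(T)$. Apply Lemma 5.3 to $\tilde F$, and then Lemma 5.2. $\square$

\section{Infinite transformations and homoclinic flows of Poisson suspensions}

\stat{Theorem 6.1.}{Let $T$ be a mixing automorphism of an infinite measure space. An action $\Phi$ on an infinite measure space embeds in $H(T)$ if and only if it has an escaping sequence of every measure $a>0$. In particular, every automorphism embeds in $H(T)$, and so does every action of an amenable group whose orbits have measure zero.}

Proof. If $\theta$ embeds $\Phi$ and $\mu(A)=a$, then the sets $\theta^{-1}T^nA$ form an escaping sequence of measure $a$. The last assertion follows from the first and Lemma 4.3. It remains to prove sufficiency. We build a partition adapted to $T$ and then copy it in $Z$.

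\head{A partition adapted to $T$.} Write $X=\bigsqcup_{j\ge1}X_j$ with $\mu(X_j)=1$, and let $A_s$ be a dense sequence of sets of finite measure. By mixing, we can choose $j(n)\to\infty$ so slowly that for every $s$
$$\mu\big(T^nA_s\cap(X_1\cup\dots\cup X_{j(n)})\big)\to0. \eqno(6)$$
For each $j$ there are only finitely many pairs $(n,s)$ with $s\le j(n)<j$. Partition $X_j$ by the corresponding sets $T^nA_s$. List the atoms of positive measure of all these partitions, in order of increasing $j$, as $D_1,D_2,\dots$ Put $a_k=\mu(D_k)$, and put $\delta_k=1/(j+1)$ if $D_k\subset X_j$. Then
$$\delta_k\to0,\qquad\sum_k\delta_ka_k=\infty .$$

We claim that an automorphism $S$ lies in $H(T)$ whenever
$$\mu(SD_k\tr D_k)/a_k\to0. \eqno(7)$$
Indeed, for $s\le j(n)$ the set $B_n=T^nA_s\setminus(X_1\cup\dots\cup X_{j(n)})$ is a union of atoms $D_k$ with $k>j(n)$. Hence
$$\mu(SB_n\tr B_n)\le\mu(A_s)\sup_{k>j(n)}\frac{\mu(SD_k\tr D_k)}{a_k}\to0 .$$
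By (6), $\mu(ST^nA_s\tr T^nA_s)\to0$ for every $s$, which proves the claim.

\head{A matching partition for $\Phi$.} Identify $Z$ with $[0,\infty)$. Suppose that disjoint sets $D'_1,\dots,D'_{k-1}$ of measures $a_1,\dots,a_{k-1}$ have been chosen. Let $E_k$ be the leftmost part of measure $\delta_ka_k$ of the complement of their union.

Take a far member of an escaping sequence of measure $(1-\delta_k)a_k$. Replace its small intersection with $D'_1\cup\dots\cup D'_{k-1}\cup E_k$ by a set of the same measure lying elsewhere. By Lemma 4.1(i), this gives a set $C_k$ of measure $(1-\delta_k)a_k$, disjoint from that union, with
$$\sup_{g\in K_k}\nu(\Phi_gC_k\tr C_k)<\delta_ka_k .$$
Put $D'_k=C_k\cup E_k$. Then $\nu(D'_k)=a_k$ and
$$\nu(\Phi_gD'_k\tr D'_k)\le3\delta_ka_k\qquad(g\in K_k). \eqno(8)$$
By induction, $D'_1\cup\dots\cup D'_k$ contains the interval $[0,\sum_{i\le k}\delta_ia_i]$. So the sets $D'_k$ partition $Z$.

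Let $\theta:Z\to X$ be an isomorphism that maps each $D'_k$ onto $D_k$. By (8), every $\theta\Phi_g\theta^{-1}$ satisfies (7). $\square$

\head{Poisson suspensions.} The group $H(T_\ast)$ is ergodic for every mixing $T$ \cite[\S4]{R14}. This is also seen from Theorem 6.1: $H(T)$ contains a dissipative automorphism, whose suspension is Bernoulli. Mixing Poisson suspensions with simple singular spectrum exist \cite{DR,R14}. Combining Theorems 3.2, 5.1 and 6.1, we obtain the following strengthening of \cite[Theorem 6.2]{R14}.

\stat{Theorem 6.2.}{Let $T_\ast$ be any mixing Poisson suspension, for example one with simple singular spectrum.

{\rm(i)} The homoclinic group of $T_\ast$, and that of each of its non-trivial factors, contains a conjugate of every aperiodic flow. An ergodic action of a locally compact second countable group embeds in it if and only if the action is not strongly ergodic.

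{\rm(ii)} Let $\Phi$ be an infinite automorphism, or an infinite action of an amenable group with orbits of measure zero. Then $\Phi_\ast$ embeds in $H(T_\ast)$ by an isomorphism $\theta_\ast$ induced from the base spaces.}

Taking the translation flow on $\R\times[0,1]$ in (ii), we see that every mixing Poisson suspension has a Bernoulli homoclinic flow that is itself a Poisson suspension over the same base.

\head{Remark.} The proofs remain valid when $n$ tends to infinity along an arbitrary infinite set $P\subset\Z$, with mixing understood along $P$. So the results also hold for the groups $H_P(T)$ of \cite{R19}, including the two-sided homoclinic group. By Theorem 5.1, all ergodic homoclinic groups contain the same actions of locally compact groups. We do not know a criterion for one such group to be conjugate to a subgroup of another. Theorem 3.2 gives a sufficient condition.

\begin{thebibliography}{99}

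\bibitem{G} M.I. Gordin, A homoclinic version of the central limit theorem, J. Math. Sci. 68 (1994), 451--458.

\bibitem{K} J.L. King, On M. Gordin's homoclinic question, Internat. Math. Res. Notices 1997, no. 5, 203--212.

\bibitem{R14} V.V. Ryzhikov, Ergodic homoclinic groups, Sidon constructions and Poisson suspensions, Trans. Moscow Math. Soc. 75 (2014); arXiv:1404.0361.

\bibitem{R16} V.V. Ryzhikov, Homoclinic invariants of ergodic actions, arXiv:1611.09166.

\bibitem{R19} V.V. Ryzhikov, Weakly homoclinic groups of ergodic actions, Trans. Moscow Math. Soc. 80 (2019), 83--94; numbering as in arXiv:1901.09028.

\bibitem{D} H.A. Dye, On groups of measure preserving transformations. I, Amer. J. Math. 81 (1959), 119--159.

\bibitem{OW} D.S. Ornstein, B. Weiss, Ergodic theory of amenable group actions. I: The Rohlin lemma, Bull. Amer. Math. Soc. 2 (1980), 161--164.

\bibitem{JS} V.F.R. Jones, K. Schmidt, Asymptotically invariant sequences and approximate finiteness, Amer. J. Math. 109 (1987), 91--114.

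\bibitem{CW} A. Connes, B. Weiss, Property T and asymptotically invariant sequences, Israel J. Math. 37 (1980), 209--210.

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, Kazhdan's Property (T), Cambridge Univ. Press, 2008.

\bibitem{Ro} V.A. Rokhlin, On the fundamental ideas of measure theory, Mat. Sbornik 25 (1949), 107--150.

\bibitem{Gl} E. Glasner, Ergodic Theory via Joinings, Amer. Math. Soc., 2003.

\bibitem{DR} A.I. Danilenko, V.V. Ryzhikov, Mixing constructions with infinite invariant measure and spectral multiplicities, Ergodic Theory Dynam. Systems 31 (2011), 853--873.

\end{thebibliography}
\end{document}
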